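\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title{Mask Pooling: Word-Size-Independent Mask Conversion and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conversion between Boolean and arithmetic sharings of a secret $k$-bit word in the probing model, and ask when the number of instructions can be independent of $k$. For the Boolean-to-arithmetic direction with $n$ shares, the conversions of this kind that are proved secure at every order have cost exponential in $n$. We introduce Mask Pooling, which is perfectly secure and composable against $n-1$ probes and uses $O(n^3\log^3 n)$ instructions for every $k$. It splits words repeatedly with fresh masks, and after each round compresses all the masks into two words. For the arithmetic-to-Boolean direction, we answer Goubin's question from 2001 in the negative. Any conversion built from bitwise operations, shifts, additions and subtractions needs $\Omega(\sqrt{\log k})$ instructions. This holds against a single probe, with any number of shares, and even if small leakage and error are allowed. The same bound holds for masked addition.
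\end{abstract}

\section{Introduction}

Masking protects a cryptographic implementation against side-channel attacks by replacing each secret word with several random shares \cite{chari,isw}. Bitwise operations are easy to mask when the secret is the XOR of its shares, and modular additions are easy to mask when it is their sum. Hash functions, add-rotate-XOR ciphers and lattice-based schemes use both kinds of operations. Their masked implementations must therefore convert between the two representations
\begin{align}\label{eq:two}
x=x_1\oplus\cdots\oplus x_n \qquad\text{and}\qquad x=A_1+\cdots+A_n \pmod{2^k}
\end{align}
of a $k$-bit secret $x$, in such a way that any $n-1$ intermediate words reveal nothing about $x$.

The difficulty lies in the carries. A processor propagates all of them in one instruction, but it is unclear how to use that instruction on shared data. For $n=2$, Goubin \cite{goubin} found a Boolean-to-arithmetic (B2A) conversion with seven instructions. His arithmetic-to-Boolean (A2B) conversion takes $O(k)$ instructions, and he asked whether this number can also be made independent of $k$. The best known bound is $O(\log k)$ for two shares, and $O(n^2\log k)$ for $n$ shares in either direction \cite{cgv,cgtv}. For B2A, Coron \cite{coron} removed the dependence on $k$ at every order, at a cost of $O(2^n)$ instructions. This leaves two questions: whether B2A has a provably secure solution of cost polynomial in $n$ alone, and whether A2B has any solution of cost independent of $k$.

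We answer both. We give a B2A conversion, called Mask Pooling, with $O(n^3\log^3 n)$ instructions. Like Coron's algorithm, it repeatedly writes a word $u$ as $(u-r)+r$ with a fresh mask $r$, which by itself doubles the number of words in each round. The new step is to replace all the masks of a round by two words with the same sum. This requires no carry propagation, and the number of words then grows linearly. The two pooled words may leak information about every mask. However, they do not involve the words being split, and we show that this is enough for security.

We then prove that A2B requires $\Omega(\sqrt{\log k})$ instructions. The reason is that a long carry chain leaves a visible mark, near its starting point, in one operand or in the sum. If every single word is distributed independently of the secret, then the secret cannot choose where long chains start. A change in one input position therefore spreads too slowly to reach the top bit of the output.

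\noindent\textbf{Related Work.}
Hutter and Tunstall \cite{ht} were the first to pursue higher-order B2A conversions of cost independent of $k$, and they propose a construction of quadratic cost in $n$. Coron \cite{coron} gave attacks with at most four probes on versions of that construction, at every order from three on. It has since been revised, but we know of no proof of its security for general $n$. Coron's own algorithm was simplified in \cite{bcz}, still at exponential cost, and that version underlies the conversion to arbitrary moduli used for Dilithium in \cite{cgtz}. Other work improves concrete costs through tables \cite{debraize,danvers}, bitslicing \cite{bc}, and masked carry-save adders \cite{liu}. We are not aware of an earlier lower bound that grows with $k$.

Our construction uses Goubin's linearity identity \cite{goubin}, the recursive splitting of \cite{coron}, and the classical carry-save adder. Its products are batched by packed secret sharing \cite{fy}, in the form used for private Lagrange Coded Computing \cite{lcc}. Charging each probe to a share index is a standard technique \cite{isw,pini}.

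\section{Problem Formulation}

A \emph{word} is an element of $\{0,1\}^k$, identified with $\bZ_{2^k}$. Its positions are $0,\dots,k-1$, starting from the least significant bit. A \emph{gadget} is a straight-line program on words. Each instruction produces a constant, a fresh uniform word, a bitwise function of two words, a logical shift or rotation of a word by a fixed amount, or the sum or difference of two words modulo $2^k$. We refer to both shifts and rotations as \emph{shifts}. The \emph{variables} of a gadget are its inputs and the results of its instructions. The program may depend arbitrarily on $n$ and $k$.

Throughout, $n\ge2$ and $t\triangleq n-1$. A \emph{B2A gadget} maps $(x_1,\dots,x_n)$ to $(A_1,\dots,A_n)$ satisfying (\ref{eq:two}), and an \emph{A2B gadget} does the reverse.

For achievability we use the standard composable notion of security \cite{sni}. A gadget is \emph{$t$-strongly non-interfering} ($t$-SNI) if, for any $t_1$ variables and any $t_2$ outputs with $t_1+t_2\le t$, there is a set of at most $t_1$ input shares whose values determine the joint distribution of these $t_1+t_2$ words. For a uniformly random input sharing, any $t$ variables are then independent of $x$.

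For the converse we assume much less. Run the gadget on a uniformly random sharing of $x$. We call it \emph{$\epsilon$-private} if, for each single variable and any two secrets, the two resulting distributions of that variable are within total variation distance $\epsilon$. It has \emph{error} $\delta$ if, for every $x$, its output is a sharing of $x$ with probability at least $1-\delta$. Every $t$-SNI gadget is $0$-private. These definitions apply in the same way to \emph{masked addition}, which maps independent uniform Boolean sharings of two words to a Boolean sharing of their sum.

\section{Main Results}

Our first result is the B2A conversion, and the second shows that it has no counterpart in the other direction.

\begin{theorem}\label{thm:ach}
For all $n\ge2$ and $k\ge1$, Mask Pooling is an error-free $(n-1)$-SNI B2A gadget with $O(n^3\log^3 n)$ instructions. The implied constant is absolute.
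\end{theorem}

\begin{theorem}\label{thm:con}
Consider a gadget for A2B or for masked addition, with any number $n\ge2$ of shares, that uses $a$ additions and subtractions and $s$ shifts. If it has error $1/8$ and is $\epsilon$-private with $32a\epsilon\le1$, then
\begin{align}\label{eq:con}
\log_2 k\le(2a+1)\bigl(s+\log_2(a+1)+5\bigr).
\end{align}
In particular, $a+s\ge(1-o(1))\sqrt{2\log_2 k}$ as $k\to\infty$.
\end{theorem}

\begin{remark}
The previous proved bound for B2A was $O(\min\{2^n,\,n^2\log k\})$. Its worst case over $k$ is exponential in $n$, and Theorem \ref{thm:ach} makes that worst case polynomial. The gain is asymptotic, and we do not claim a speedup for $32$-bit or $64$-bit words.
\end{remark}

\begin{remark}
Theorem \ref{thm:con} charges nothing for bitwise operations, constants or randomness. When $a$ is bounded, it gives $s=\Omega(\log k)$, which is attained by the Kogge--Stone conversion of \cite{cgtv}. For unrestricted $a$, a gap remains between $\sqrt{\log k}$ and $\log k$. Word multiplication, data-dependent shifts and table look-ups are outside the model.
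\end{remark}

Theorem \ref{thm:ach} is proved in Section \ref{sec:ach}, and Theorem \ref{thm:con} in Section \ref{sec:con}.

\section{Achievability Scheme}\label{sec:ach}

We first recall Goubin's identity \cite{goubin}. For words $p$ and $r$, let
\begin{align*}
B_p(r)\triangleq p\oplus\bigl((p\oplus r)-r\bigr).
\end{align*}
This is the word of borrows in the subtraction $(p\oplus r)-r$. The borrow into position $0$ is zero. The borrow out of a position is the bit of $r$ there if the bit of $p$ is $1$, and is the incoming borrow otherwise. Hence $B_p$ is $\bF_2$-linear for each fixed $p$, and
\begin{align}\label{eq:goubin}
u-r=p\oplus B_p(r),\qquad\text{where } p=u\oplus r.
\end{align}
Thus a Boolean sharing of $u-r$ can be computed share by share, provided that we unmask the word $p$. We call $p$ the \emph{pattern} of the subtraction.

\subsection{Example for $n=4$}

We aim to write $x$ as a sum of words so that any three words, taken from the summands and the patterns, are independent of $x$. All other words stay in shared form.

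The first round replaces $x$ by $(x-r,\,r)$, with pattern $x\oplus r$. The second round splits both words in the same way with fresh masks, giving four words $u_1,\dots,u_4$ with sum $x$. The third round draws masks $r_1,\dots,r_4$ and has patterns $u_i\oplus r_i$. Instead of keeping eight words, we apply the carry-save identity
\begin{align}\label{eq:csa}
y_1+y_2+y_3=(y_1\oplus y_2\oplus y_3)+2\Bigl(y_1\oplus\bigl((y_1\oplus y_2)\wedge(y_1\oplus y_3)\bigr)\Bigr)\pmod{2^k}
\end{align}
twice to the masks. This yields words $v_1,v_2$ with $v_1+v_2=r_1+\cdots+r_4$, so that
\begin{align*}
x=(u_1-r_1)+(u_2-r_2)+(u_3-r_3)+(u_4-r_4)+v_1+v_2.
\end{align*}

Suppose the adversary sees $v_1$, $u_1-r_1$ and $u_2\oplus r_2$. Since $v_1$ depends only on the masks, these three words can be sampled from $u_1$ and $u_2$. Suppose instead that it avoids the pooled words and sees $u_1-r_1$, $u_1\oplus r_1$ and $u_2-r_2$. The last word is then uniform and independent of the other two, so $u_1$ suffices. In both cases, three observed words reduce to at most two words of the second round. Those reduce to at most one word of the first round, which is uniform. The general proof follows this count.

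\subsection{General Scheme}

We describe the scheme as a \emph{hidden program}, which separates the values kept in shared form from those that are unmasked. A hidden program has \emph{hidden values}, each in the group $(\{0,1\}^k,\oplus)$ or in $(\bZ_q,+)$, and a set of \emph{helpers} that hold words in the clear. We take $q=2^k$, except in Section \ref{sec:modq}. A \emph{hidden word} is a hidden value in the first group. The input $x$ is a hidden word, and the output is a hidden value in $\bZ_q$. The allowed steps are as follows.
\begin{itemize}
\item[(S1)] Draw a uniform hidden word.
\item[(S2)] Apply a fixed homomorphism to one or two hidden values. For hidden words this is an XOR, a shift, or an AND with a constant. In $\bZ_q$ it is a sum or difference.
\item[(S3)] Disclose a hidden word to a helper, or let a helper apply one deterministic instruction to words that it holds.
\item[(S4)] A helper holding $p$ and $z$ creates the hidden value $z+\varphi_p(y)$ from a hidden value $y$. Here $+$ is the group operation, and $\varphi_p$ is an endomorphism of the group, evaluated by a fixed sequence of $O(1)$ instructions from $p$ and its argument. With $\varphi_p=0$, the helper simply turns $z$ into a hidden value of either group.
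\end{itemize}
A hidden program is \emph{$t$-private} if the joint distribution of all words disclosed to any $t$ helpers does not depend on $x$. The following lemma, proved in Appendix \ref{app:compile}, lets us work entirely with hidden programs.

\begin{lemma}\label{lem:compile}
A $t$-private hidden program with $T$ steps can be implemented by a $t$-SNI gadget with $O(nT+n^2)$ instructions, which maps $n$ Boolean shares of the input to $n$ additive shares of the output.
\end{lemma}

Mask Pooling starts with the list $U_0=(x)$ and runs $t$ rounds. Given $U_{\rho-1}=(u_1,\dots,u_m)$, round $\rho$ proceeds as follows.
\begin{enumerate}
\item Take fresh uniform hidden masks $r_1,\dots,r_m$.
\item For each $i$, disclose the pattern $p_i=u_i\oplus r_i$ to a new helper. Using (\ref{eq:goubin}) and (S4), that helper creates the hidden word $d_i=u_i-r_i$.
\item Apply (\ref{eq:csa}) to the masks until at most two words remain. We call these the \emph{pooled words}. If $m\le2$, they are the masks themselves.
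\item Let $U_\rho$ consist of $d_1,\dots,d_m$ and the pooled words.
\end{enumerate}
Finally, each word of $U_t$ is disclosed to a new helper, who turns it into a hidden value in $\bZ_q$. The output is the sum of these values.

Each round preserves the sum of the list modulo $2^k$, so the output equals $x$. Also, $|U_\rho|=2\rho$ for $\rho\ge1$. Privacy rests on the next lemma, proved in Appendix \ref{app:pool}.

\begin{lemma}\label{lem:pool}
Choose at most $t$ words among the patterns of all rounds and the entries of $U_t$. Their joint distribution does not depend on $x$.
\end{lemma}

The only operation above that is not an allowed step is the AND of two hidden words in (\ref{eq:csa}). We compute these products in batches, as shown in Appendix \ref{app:and}.

\begin{lemma}\label{lem:and}
The bitwise products of up to $t$ pairs of hidden words can be computed, as hidden words, in $O(n\log^3n)$ steps with new helpers and fresh randomness. For every value of the operands, the words disclosed to any $t$ of these helpers are jointly uniform.
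\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ach}]
The pooled words depend only on the masks, so we draw the masks of all rounds at the start and pool them in parallel. Each round needs fewer than $2t$ applications of (\ref{eq:csa}). We put the $i$th applications of all rounds into one batch. This takes at most $2t$ calls to Lemma \ref{lem:and}, and the rest of the program has $O(t^2)$ steps. Hence $T=O(n^2\log^3n)$.

Now fix at most $t$ helpers. Conditioned on $x$ and all the masks, the operands of every batch are fixed. The words disclosed to the chosen multiplication helpers are therefore jointly uniform. The words disclosed to the other chosen helpers are functions of $x$ and the masks, so they are independent of the former. By Lemma \ref{lem:pool}, their distribution does not depend on $x$. The program is thus $t$-private, and Lemma \ref{lem:compile} gives a $t$-SNI gadget with $O(n^3\log^3n)$ instructions.
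\end{proof}

\section{Converse}\label{sec:con}

We compare two executions whose inputs differ near a random position $j$, and follow the positions at which their variables differ. Bitwise operations do not move these positions, and shifts translate them by known amounts. The next lemma, proved in Appendix \ref{app:run}, handles additions. A \emph{run} of a word is a maximal interval of positions carrying the same bit. It \emph{starts} at its lowest position and \emph{ends} at its highest. Runs do not wrap around, but sums of sets of positions are taken modulo $k$. Intervals $[\cdot,\cdot]$ consist of integers.

\begin{lemma}\label{lem:run}
Let $w=u+v$ and $w'=u'+v'$ modulo $2^k$, and let $D$ contain every position at which $(u,v)$ and $(u',v')$ differ. Let $L_1,L_2$ be positive integers. If $w$ and $w'$ differ at a position outside $D+[0,L_2]$, then for some $\beta\in D$ one of the following holds:
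\begin{enumerate}
\item $u$ or $u'$ has a run of length at least $L_1$ that ends at $\beta-1$;
\item $w$ or $w'$ has a run of length at least $L_2$ that starts in $[\beta-L_1+1,\beta+1]$.
\end{enumerate}
\end{lemma}

Each alternative concerns a single word in a single execution. This is why privacy against one probe suffices.

\begin{proof}[Proof of Theorem \ref{thm:con}]
Replace each subtraction $u-v$ by $\neg(\neg u+v)$. The new variables are complements of old ones, so the gadget remains $\epsilon$-private, and it now has $a$ additions and no subtractions.

Choose $j$ uniformly from $[0,k-1]$. We define a \emph{reference} execution, independent of $j$, and a \emph{perturbed} execution that uses the same fresh random words.

For A2B, the reference input is a uniform arithmetic sharing $(A_1,\dots,A_n)$ of $0$. The perturbed input is $(A_1-2^j,A_2,\dots,A_n)$, which for each $j$ is a uniform sharing of $-2^j$. The inputs differ outside $[j,j+3]$ only if the four bits of $A_1$ in that interval are all zero. Since $A_1$ is uniform, this has probability at most $1/16$.

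For masked addition, the reference input is a uniform sharing of the pair $(-1,0)$. The perturbed input flips bit $j$ in one share of the second word, and so shares $(-1,2^j)$. In both problems, the two correct results differ at position $k-1$.

Let $M\triangleq2^s$, $K\triangleq32aM$, and $R_b\triangleq4(K+1)^{2b}$. At any point in the program, let $S$ be the set of subset sums of the signed shift amounts used so far, so that $|S|\le M$. We track the following invariant: after $b$ additions, all variables computed so far agree in the two executions outside
\begin{align}\label{eq:inv}
j+S+[0,R_b-1].
\end{align}
It holds initially with probability at least $15/16$. It is preserved by constants, random words and bitwise operations. It is also preserved by a shift by $\sigma$, which replaces $S$ with $S\cup(S+\sigma)$.

Consider the $b$th addition $w=u+v$. Put $R=R_{b-1}$ and apply Lemma \ref{lem:run} with
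\begin{align*}
D=j+S+[0,R-1],\qquad L_1=KR,\qquad L_2=K(K+1)R.
\end{align*}
We have $R+L_2\le R_b$. So if the invariant first fails here, then at least one of the two executions has one of these properties:
\begin{itemize}
\item[(a)] $u$ has a run of length at least $L_1$ ending in $j+S+[-1,R-2]$;
\item[(b)] $w$ has a run of length at least $L_2$ starting in $j+S+[1-L_1,R]$.
\end{itemize}
A fixed word has at most $k/L_1$ runs of length at least $L_1$. It therefore satisfies (a) for at most a fraction $MR/L_1=M/K$ of the values of $j$. Similarly, a fixed word satisfies (b) for at most a fraction $M(R+L_1)/L_2=M/K$ of them.

The reference execution is independent of $j$, so in it each of (a) and (b) has probability at most $M/K$. For fixed $j$, each is an event about one variable, so its probability in the perturbed execution is larger by at most $\epsilon$. These bounds are unconditional. By a union bound, the invariant fails somewhere with probability at most
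\begin{align*}
\frac1{16}+a\left(\frac{4M}{K}+2\epsilon\right)\le\frac1{16}+\frac18+\frac1{16}=\frac14,
\end{align*}
where the second term on the left is absent if $a=0$.

Each execution is wrong with probability at most $1/8$. Hence, with probability at least $1/2$, both are correct and the invariant holds to the end. In that case some output share differs at position $k-1$, so $k-1$ lies in the set (\ref{eq:inv}) with $b=a$. This is possible for at most $MR_a$ values of $j$. Thus
\begin{align*}
k\le2MR_a=2^{s+3}(K+1)^{2a}.
\end{align*}
Since $K+1\le(a+1)2^{s+5}$, inequality (\ref{eq:con}) follows. Its right side is at most $\frac12(a+s)^2+O((a+s+1)\log(a+s+2))$, which gives the last claim.
\end{proof}

\section{Conclusion}

Boolean-to-arithmetic conversion can be carried out at every order with a number of instructions polynomial in the number of shares alone. Arithmetic-to-Boolean conversion must depend on the word size already at first order. The optimal exponent of $n$ in the first problem and the exact growth in $k$ in the second remain open. We close with two variants of the construction.

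\subsection{A Variant Without Finite-Field Arithmetic}\label{sec:simple}

A single product $y\wedge y'$ of hidden words can be computed in $O(n)$ steps. Draw uniform hidden words $y_1,\dots,y_t$ and set $y_0=y'\oplus y_1\oplus\cdots\oplus y_t$. Disclose each $y_i$ to a new helper, who creates the hidden word $y_i\wedge y$ by (S4). The XOR of these words is $y\wedge y'$, and any $t$ of the disclosed words are jointly uniform. Using this in place of Lemma \ref{lem:and} gives a simpler $t$-SNI conversion with $O(n^4)$ instructions.

\subsection{Arbitrary Moduli}\label{sec:modq}

Let $2\le q\le2^k$, and count ring operations in $\bZ_q$, reduction modulo $q$, and uniform sampling from $\bZ_q$ as instructions. Theorem \ref{thm:ach} then also holds with output shares that sum to $x$ modulo $q$, where $x$ is read as an integer in $[0,2^k-1]$.

To see this, write $U_t=(w_1,\dots,w_m)$ with $m=2t$. Over the integers, $\sum_iw_i=x+2^k\kappa$ with $0\le\kappa<m$. The final helpers reduce the $w_i$ modulo $q$, so it remains to subtract $2^k\kappa$. Let $\lambda=\min\{k,\lceil\log_2m\rceil\}$, and let $\hat y=\lfloor y/2^{k-\lambda}\rfloor$ denote the top $\lambda$ bits of $y$. Then
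\begin{align*}
\sum_i\hat w_i-\hat x=2^\lambda\kappa-\theta,
\end{align*}
where $\theta$ is the carry from the discarded bits of the $w_i$, and $0\le\theta<2^\lambda$. Hence $\kappa=\lceil(\sum_i\hat w_i-\hat x)/2^\lambda\rceil$. This formula has a Boolean circuit of size $O(n\log n)$. By Section \ref{sec:simple}, the $O(\log n)$ bits of $\kappa$ can be computed as hidden words in $O(n^2\log n)$ steps.

Let $b$ be the bit of $\kappa$ of weight $2^e$, and put $\gamma=2^{k+e}\bmod q$. Split $b$ into uniformly random bits $b_0,\dots,b_t$ with XOR $b$, and disclose them to $t+1$ new helpers. Starting from the hidden value $0\in\bZ_q$, these helpers apply the maps $y\mapsto\gamma b_i+(1-2b_i)y$ in turn, by (S4). The result is $\gamma b$, which we subtract from the output. Conditioned on $x$ and the masks, the words disclosed to any $t$ of the helpers added in this subsection have a fixed distribution. The program therefore remains $t$-private, and Lemma \ref{lem:compile} applies.

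\appendices

\section{Proof of Lemma \ref{lem:compile}}\label{app:compile}

Add $n$ \emph{input helpers}, the $i$th of which holds $x_i$. Each turns its word into a hidden word by (S4), and the XOR of these hidden words serves as the input $x$.

We represent each hidden value $y$ by $n$ shares $y_1,\dots,y_n$ that sum to $y$ in its group. Step (S1) draws $n$ uniform shares. Step (S2) acts on each share index separately. A disclosure XORs the $n$ shares one after another. In (S4), the helper splits $z$ into uniformly random shares $z_1,\dots,z_n$, using $n-1$ fresh random values, and the new shares are $z_\ell+\varphi_p(y_\ell)$. The gadget returns the shares of the output. It is correct, and each step costs $O(n)$ instructions.

We give every variable at most one index label and at most one helper label.
\begin{itemize}
\item The $\ell$th share of a hidden value has the label $\ell$.
\item A helper labels the words that it holds, the partial XORs in disclosures to it, and all variables in its splittings of $z$.
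\item The variables produced while evaluating $\varphi_p(y_\ell)$ are labelled with both $\ell$ and the helper.
\end{itemize}
Fix the inputs, together with $t_1$ variables and $t_2$ outputs, where $t_1+t_2\le t$. Some index $\ell_0$ labels none of them. Let $H$ be the set of helpers that label one of them. Outputs have no helper label, so $|H|\le t_1$.

Let $\omega$ be the list of hidden values drawn in the steps (S1). Together with the inputs, it determines all hidden values and all words held by helpers. Form a second list $\tau$ by recording, in program order and for every $\ell\ne\ell_0$,
\begin{itemize}
\item the $\ell$th share in each step (S1);
\item the value $z_\ell$ in each step (S4) whose helper is in $H$;
\item the new share $z_\ell+\varphi_p(y_\ell)$ in each step (S4) whose helper is not in $H$.
\end{itemize}
Any $n-1$ shares of a fresh sharing are uniform. So, conditioned on $\omega$ and on the earlier entries of $\tau$, the entries recorded at each step are uniform. Hence $\tau$ is uniform and independent of $\omega$.

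Let $W$ consist of the words disclosed to helpers in $H$ and the inputs held by input helpers in $H$. It determines every word held by a helper in $H$. By induction on the steps, $(\tau,W)$ determines the shares of all hidden values at all indices $\ell\ne\ell_0$. Indeed, each such share is recorded in $\tau$, or is computed from earlier shares with the same index, or is $z_\ell+\varphi_p(y_\ell)$ for a helper in $H$.

If a word is disclosed to, or split by, a helper in $H$, then its share at $\ell_0$ is determined by the word and the other shares. Thus $(\tau,W)$ determines all variables whose only label is a helper in $H$. A chosen variable with two labels is a function of a word $p$ held in $H$ and a share $y_\ell$ with $\ell\ne\ell_0$, so it is determined as well.

All the chosen variables and outputs are therefore a fixed function of $(\tau,W)$. The disclosed words in $W$ are functions of $x$ and $\omega$. They are independent of $\tau$, and by $t$-privacy their distribution does not depend on $x$. The rest of $W$ consists of at most $t_1$ input shares. This proves that the gadget is $t$-SNI. \qed

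\section{Proof of Lemma \ref{lem:pool}}\label{app:pool}

Let $P_\rho$ be the set of indices of the chosen patterns in round $\rho$. Let $E_\rho$ be the tuple formed by the chosen entries of $U_t$ and the chosen patterns of rounds after $\rho$. For $\rho=t,\dots,0$, we construct a set $N_\rho$ of entries of $U_\rho$ with the following property: given $x$ and the masks of the first $\rho$ rounds, the distribution of $E_\rho$ depends only on the values of the entries in $N_\rho$. For $\rho=t$, take the chosen entries of $U_t$.

Suppose $N_\rho$ has been constructed, and write $U_{\rho-1}=(u_1,\dots,u_m)$. Let $I$ be the set of $i$ for which $d_i$ belongs to $N_\rho$. Condition on $x$ and the masks of the first $\rho-1$ rounds. The distribution of $E_{\rho-1}$ is determined by the joint distribution of the patterns $(p_i)_{i\in P_\rho}$ and the entries in $N_\rho$. There are two cases.

\emph{Case 1: $N_\rho$ contains a pooled word.} The pooled words are functions of $r_1,\dots,r_m$ alone. The required words can therefore be sampled by drawing all the masks and using only the $u_i$ with $i\in P_\rho\cup I$. Let $N_{\rho-1}$ consist of these entries. Note that $|I|\le|N_\rho|-1$.

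\emph{Case 2: $N_\rho$ contains no pooled word.} If $i$ belongs to exactly one of $P_\rho$ and $I$, then $r_i$ occurs in exactly one required word, namely $u_i\oplus r_i$ or $u_i-r_i$. That word is uniform and independent of the others. We may therefore let $N_{\rho-1}$ consist of the $u_i$ with $i\in P_\rho\cap I$.

If $N_\rho$ is empty, then we are in Case 2 and $N_{\rho-1}$ is empty. If $N_\rho$ is nonempty, then both cases give
\begin{align*}
|N_{\rho-1}|\le|N_\rho|+|P_\rho|-1.
\end{align*}
Suppose $N_0$ were nonempty. Then every $N_\rho$ would be nonempty, and summing over the $t$ rounds would give
\begin{align*}
1\le|N_0|\le|N_t|+\sum_{\rho=1}^t|P_\rho|-t\le0.
\end{align*}
So $N_0$ is empty. Hence the distribution of $E_0$, which consists of all the chosen words, does not depend on $x$. \qed

\section{Proof of Lemma \ref{lem:and}}\label{app:and}

We use the additive fast Fourier transform of Lin, Chung and Han \cite{lch}, in the following form. Fix an ordered $\bF_2$-basis of $\bF=\bF_{2^c}$. There are polynomials $X_0,\dots,X_{2^c-1}$ over $\bF$, with $\deg X_i=i$, such that the following holds. Let $V$ be the span of an initial segment of the basis, and let $h=|V|$. The linear map from the coefficients of a polynomial in $X_0,\dots,X_{h-1}$ to its values on any fixed coset of $V$ can be computed with $O(h\log h)$ additions and multiplications by constants. So can its inverse.

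Let $Q$ be the power of two with $t\le Q<2t$, and take $2^c=8Q$. Choose a basis that begins with $1$. Let $V_1\subset V_2\subset V_3$ be the spans of its initial segments that have sizes $Q$, $2Q$ and $4Q$.

A tuple of $c$ words represents $k$ elements of $\bF$, one for each bit position. Addition and multiplication by a constant cost $O(c^2)$ XORs, so they can be applied to hidden tuples by (S2). A helper can multiply two tuples that it holds with $O(c^2)$ bitwise instructions. We describe the computation at one bit position, since all positions are processed simultaneously and with independent randomness.

Pad the operands with zeros, and index the pairs of bits as $(y_\alpha,y'_\alpha)$ for $\alpha\in V_1$. Let $f$ be the polynomial of degree less than $2Q$ that equals $y_\alpha$ at each $\alpha\in V_1$ and takes fresh uniform values on $V_2\setminus V_1$. Define $g$ in the same way from the $y'_\alpha$. Interpolate $f$ and $g$, and evaluate them on the coset $\bF\setminus V_3$, keeping all values hidden.

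For each of the $4Q$ points $\xi$ of this coset, disclose $f(\xi)$ and $g(\xi)$ to a new helper. It multiplies them and turns the product into a hidden tuple by (S4). Since $\deg(fg)<4Q$, we can interpolate $fg$ from these values and evaluate it on $V_3$. Its value at $\alpha\in V_1$ is $y_\alpha y'_\alpha\in\bF_2$, so the first coordinate is the desired product. In total there are $O(Q\log(2Q))$ field operations, and hence $O(n\log^3n)$ steps.

Finally, fix the operands and let $Z$ be the monic polynomial with root set $V_1$. Then $f=f_0+Zf_1$, where $f_0$ is fixed and $f_1$ is uniform among the polynomials of degree less than $Q$. Since $Z$ has no roots outside $V_1$, the values of $f$ at any $t\le Q$ points of $\bF\setminus V_3$ are jointly uniform. The same holds, independently, for $g$. \qed

\section{Proof of Lemma \ref{lem:run}}\label{app:run}

Call a position \emph{blocking} in an addition if the two operands have the same bit there. The carry out of a blocking position is that common bit, and every other position passes on its incoming carry. So the carry into position $i$ is the common bit at the highest blocking position below $i$, or $0$ if there is none.

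Suppose $w$ and $w'$ differ at $i\notin D+[0,L_2]$. Since $i\notin D$, the two carries into $i$ differ. Let $\beta$ be the highest position below $i$ that is blocking in at least one of the two additions. It exists, because otherwise both carries would be $0$. If $\beta\notin D$, it would be blocking in both additions with the same bit, and the carries would agree. Thus $\beta\in D$, and so $i-\beta>L_2$.

By symmetry, assume that $\beta$ is blocking in $u+v$. Write $u_e,v_e,w_e$ for the bits at position $e$, and $c_e$ for the carry into it. Let $b=u_\beta=v_\beta$. The positions $\beta+1,\dots,i-1$ are not blocking, so each receives the carry $b$, and $w$ has the bit $1-b$ at each of them. There are at least $L_2$ such positions. Let $\gamma\le\beta+1$ be the start of the run of $w$ that contains them. If $\gamma\ge\beta-L_1+1$, the second alternative holds.

Otherwise $\gamma\le\beta-L_1$. Then $w_\beta=1-b$, and since $u_\beta=v_\beta$, we have $c_\beta=1-b$. Whenever $\gamma\le e<\beta$ and $c_{e+1}=1-b$, we get
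\begin{align*}
u_e+v_e+c_e=w_e+2c_{e+1}=3(1-b),
\end{align*}
which forces $u_e=c_e=1-b$. By downward induction, $u$ has the bit $1-b$ throughout $[\gamma,\beta-1]$. As $u_\beta=b$, a run of $u$ of length at least $L_1$ ends at $\beta-1$. This is the first alternative. \qed

\end{document}
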